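# Exact Statistics of Native Ring Anisotropy under Stochastic Folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Bouwmeester modelled the native rings of amorphous silica by indistinguishable simulated folding (ISF), a Markov chain of random bond-preserving rotations. From a Wiener-process ansatz, they argued that the logarithm of every anisotropy measure is skew-normal. We derive the anisotropy statistics from the folding rule itself and find a different universal law. For small folding angles, a quench schedule acts only through the sum of its squared angles. At every stage of this limiting evolution, a log-anisotropy that is unbounded below has an exponential left tail, with a rate independent of the schedule. For an $N$-member ring, the rate is $(N-3)/4$ for roughness and $2N-6$ for deformation distance. For weak total deformation we obtain the full distributions without adjustable parameters. Roughness and deformation distance are powers of one explicit weighted chi-square variable, with an error bound uniform in $N$. Roundness and the pair distances follow a single law built from Brownian areas. None of these distributions is skew-normal.

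## I. Introduction

The network of amorphous silica consists of closed rings of alternating silicon and oxygen atoms. Their shapes set the space available to a dopant and the local field acting on it, and can be quantified through their principal axes [1]. It is natural to ask how much of the shape distribution follows from the random deformation of a closed loop, regardless of chemistry.

Wang and Bouwmeester [2] introduced ISF to answer this question. Their main theoretical claim concerns the logarithm of an anisotropy measure, called a global deformation parameter (GDP): to lowest order, every GDP should be skew-normal. The argument assumes a growing entropy production rate and represents the fluctuations by Wiener processes. The parameters of the distribution are fitted to simulations.

The elementary move of ISF is the polygonal fold used to sample random polygons [3]. Kapovich and Millson described its geometry [4], and Cantarella and Shonkwiler studied the associated equilibrium measure [5]. Expansions about a circle are standard for elastic rings in thermal equilibrium [6,7], and weighted chi-square laws for the size of a Gaussian chain go back to Fixman [8]. To our knowledge, the distribution produced by folding an ideal ring for a finite time has not been derived.

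Here we derive it, without either assumption of Ref. [2]. The GDP statistics are indeed universal, but their form is set by the geometry of the ring. The skew-normal law fails even at lowest order in the deformation.

Section II specifies the model. Sections III and IV treat an arbitrary amount of folding. Sections V and VI give the exact weak-deformation laws, and Section VII applies them to scaling and quenching. The technical estimates are proved in the Appendix.

## II. Native rings, anisotropy measures and ISF

We measure lengths in units of the bond length and take $N\ge5$. A ring $X$ has atoms $\mathbf x_1,\dots,\mathbf x_N$, centered at the origin, and unit bonds $\mathbf e_j=\mathbf x_{j+1}-\mathbf x_j$. We write $d_{ij}=|\mathbf x_i-\mathbf x_j|$ and $D_{ij}=d_{ij}^2$. The *shape* of a ring is the ring up to rigid motions. The ideal ring $X^0$ is

$$\mathbf x_j^0=R(\cos2\eta j,\ \sin2\eta j,\ 0),\qquad \eta=\frac\pi N,\qquad R=\frac1{2\sin\eta}.$$

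Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of the gyration tensor $S=N^{-1}\sum_j\mathbf x_j\mathbf x_j^{T}$, which is proportional to the symmetric part of the correlation matrix in Ref. [2]. Roundness, roughness and deformation distance are

$$\Delta_1=\Big(\frac{\lambda_3}{\lambda_2}-1\Big)^2,\qquad \Delta_2=\frac{\lambda_1^2}{\lambda_2\lambda_3},\qquad \Delta_3=\frac1N\min_g\Big(\sum_j|g\mathbf x_j-\mathbf x_j^0|^2\Big)^{1/2}.\tag{1}$$

The minimum over rigid motions $g$ fixes the frame, which Ref. [2] leaves open.

By an *anisotropy measure* we mean any continuous, non-negative function $\Delta$ of the shape that is semialgebraic, so that polynomial equations and inequalities describe its graph. This includes Eq. (1), the pair distances, and the polynomial measures of Ref. [2]. Its GDP is $\ln\Delta$.

ISF starts at $X^0$. Step $l$ draws two labels $i,j$ independently and uniformly. The atoms with labels between them are rotated about $\mathbf x_j-\mathbf x_i$ by an angle uniform on $(0,\theta_l)$. If $i=j$ nothing happens, and if two distinct atoms coincide any fixed axis through them may be used.

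Both orientations of the axis are equally likely. Each chord $c=\{i,j\}$ is therefore chosen with probability $2/N^2$ and folded by a signed angle $\varphi_l$ uniform on $(-\theta_l,\theta_l)$. We allow any deterministic schedule $\theta_1,\dots,\theta_n$ and put

$$s=\sum_{l=1}^n\mathbb E\varphi_l^2=\frac13\sum_{l=1}^n\theta_l^2,\qquad \theta=\max_l\theta_l.\tag{2}$$

As in Ref. [2], the final ring is kept only if $d_{ij}\ge1$ for all $i\ne j$. We call this post-selection.

A skew-normal variable has the form $a_0+a_1|\xi_1|+a_2\xi_2$, with independent standard normal $\xi_1,\xi_2$. Its tails decay at least as fast as a Gaussian, and its skewness is less than 1 in magnitude [9]. The tail property also holds for any weak limit of such laws, because tightness bounds the three coefficients.

## III. ISF as a reversible diffusion with a single clock

Consider the shapes whose atoms are pairwise distinct, and let $U$ be the connected component containing $X^0$. A closed collinear ring must turn back on itself, so no ring in $U$ is collinear. Hence $U$ is a smooth manifold of dimension $2N-6$.

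Let $V_c$ be the vector field that folds about $c$ at unit angular speed. Sums over $c$ run over non-bonded pairs. We use two known facts:

- Shape space is symplectic, and $V_c$ is the Hamiltonian vector field of $d_c$ [4].
- The normalized Liouville measure $\mu$ is the law of a freely jointed chain conditioned to close [5].

Folds therefore preserve $\mu$. Since the signed angle is symmetric, ISF satisfies detailed balance with respect to $\mu$.

A fold about $c=\{i,j\}$ changes $D_{ab}$ only if the chords interlace, say with $a$ on the rotated side and $b$ on the fixed side. Let $\mathbf p_a,\mathbf p_b$ be the components of $\mathbf x_a-\mathbf x_i$ and $\mathbf x_b-\mathbf x_i$ normal to the axis. Only the term $-2\mathbf p_a\cdot\mathbf p_b$ in $D_{ab}$ varies, which gives

$$D_{ab}(\varphi)=D_{ab}+\sin\varphi\;V_cD_{ab}+(1-\cos\varphi)\,V_c^2D_{ab},\tag{3}$$

$$V_cD_{ab}=-\frac{2}{d_{ij}}\det(\mathbf x_j-\mathbf x_i,\ \mathbf x_a-\mathbf x_i,\ \mathbf x_b-\mathbf x_i),\qquad V_c^2D_{ab}=2\,\mathbf p_a\cdot\mathbf p_b.\tag{4}$$

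**Result 1.** *Fix $N$. Along any sequence of schedules with $\theta\to0$ and $s$ tending to a finite positive value, the shape converges in law to the diffusion on $U$ with generator*

$$\mathcal L=\frac1{N^2}\sum_cV_c^2,\tag{5}$$

*started at $X^0$ and observed at time $s$. Its density $H_s$ with respect to $\mu$ is smooth and strictly positive on $U$.*

We first show that the fields $V_c$ and their commutators span every tangent space of $U$. The commutator $[V_c,V_{c'}]$ is, up to sign, the Hamiltonian field of $V_cd_{c'}$. It suffices to show that a first-order motion leaving all $d_c$ and all $V_cd_{c'}$ unchanged is rigid.

If the ring is not planar, preserving all pair distances already forces a rigid motion. If it is planar, this forces the in-plane part to be rigid, and there remains a vertical displacement $h_j$. Any four atoms form two interlacing chords. By Eq. (4), every tetrahedron must therefore keep zero volume to first order. Comparing each atom with three fixed non-collinear atoms shows that $h$ is an affine function of position, which is again a rigid motion.

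Hörmander's condition thus holds on the connected manifold $U$. The theorems of Hörmander and Bony [10,11] then give a smooth, strictly positive transition density for the diffusion killed on leaving $U$. The Appendix shows that it never leaves $U$.

Finally, for smooth $f$ with compact support in $U$,

$$\mathbb E[f(X_l)-f(X_{l-1})\mid X_{l-1}]=\tfrac13\theta_l^2\,\mathcal Lf(X_{l-1})+O(\theta_l^4).$$

The diffusion approximation theorem [12, Sec. 7.4], with Eq. (2) as the clock, gives convergence up to the exit time from any compact subset of $U$. The diffusion never leaves $U$, so this stopping can be removed. This proves Result 1.

The post-selected set $K=\{X\in U:\ d_{ij}\ge1\text{ for all }i\neq j\}$ is compact and contains a neighborhood of $X^0$. Its boundary is $\mu$-null, because each $d_c$ has a density. The post-selected laws therefore converge as well, and we denote their limit by $P_s$.

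## IV. Exponential tails at every stage of folding

We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

**Result 2.** *For each anisotropy measure $\Delta$, one of two alternatives holds simultaneously for all $s>0$. Either the finite values of $\ln\Delta$ are almost surely bounded below, or*

$$P_s(-\infty<\ln\Delta<-t)\asymp t^{m}e^{-\kappa t}\qquad(t\to\infty).\tag{6}$$

*The rational number $\kappa>0$ and the integer $m\ge0$ depend only on $N$ and $\Delta$. The measures of Eq. (1) all satisfy Eq. (6), with*

| Measure | Tail exponents |
|---|---|
| Roughness $\Delta_2$ | $\kappa=(N-3)/4,\ m=0$ |
| Deformation distance $\Delta_3$ | $\kappa=2N-6,\ m=0$ |
| Roundness $\Delta_1$ | $\kappa\le1$ |

By Result 1, $P_s$ is bounded above and below by constant multiples of $\mu$ on $K$. In turn, $\mu$ is comparable there to the $(2N-3)$-dimensional volume of the corresponding set of bond vectors. We therefore need only the volume of the sets $K\cap\{0<\Delta<\varepsilon\}$.

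These sets form a bounded semialgebraic family. By the theorem of Comte, Lion and Rolin [13], the volume of such a family is a polynomial in globally subanalytic functions of $\varepsilon$ and their logarithms. Those functions have convergent Puiseux expansions at $0$. The volume thus either vanishes for small $\varepsilon$ or is asymptotic to a constant times $\varepsilon^\kappa|\ln\varepsilon|^m$. It tends to zero, so $\kappa>0$. Setting $\varepsilon=e^{-t}$ gives Eq. (6).

For roughness, $\lambda_2$ is bounded below on $K$, so $\Delta_2\asymp\lambda_1^2$. The planar rings form a submanifold of dimension $N-3$. Its $N-3$ transverse directions are the vertical displacements modulo affine functions. To second order in such a displacement, $\lambda_1$ is the mean square residual after the best affine fit, a positive definite form. Hence $\lambda_1$ is comparable to the squared distance from the planar submanifold. The set $\{\Delta_2<\varepsilon\}$ is a tube of radius $\asymp\varepsilon^{1/4}$ and volume $\asymp\varepsilon^{(N-3)/4}$.

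The deformation distance is comparable to the distance from the single point $X^0$ in a manifold of dimension $2N-6$. This gives the volume $\asymp\varepsilon^{2N-6}$.

For roundness, write $z_j$ for the complex in-plane coordinate. Near $X^0$, the traceless part of $S$ on its top two-dimensional eigenspace defines a smooth complex function $\Phi$ with $|\Phi|=\lambda_3-\lambda_2$. Its differential at $X^0$ is that of $N^{-1}\sum_jz_j^2$.

Turn bond $j$ within the plane by the small angle $\mathrm{Re}(Ae^{4\mathrm i\eta j})$. This preserves closure to first order and changes $z_j$ by Fourier modes $3$ and $-1$. For $N\ge5$ only the second contributes to $\sum_j z_j^2$, and it gives a nonzero multiple of $\bar A$. Thus $d\Phi$ maps onto $\mathbb C$. A neighborhood of $X^0$ already contributes a volume $\asymp\varepsilon$ to $\{0<\Delta_1<\varepsilon\}$, so $\kappa\le1$. This completes the proof.

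Equation (6) excludes a skew-normal law for all three GDPs at every $s$. The same exponents hold under the equilibrium measure on $K$, so these tails do not require entropy production.

## V. Exact distribution of roughness and deformation distance

When the total deformation $s$ is small, the whole distribution can be computed for the discrete chain. Define

$$Q_N=\sum_{k=2}^{N-2}w_k\xi_k^2,\qquad w_k=\frac{\sin^2\eta}{8N^2\sin^2k\eta}\left[\frac1{\sin^2(k-1)\eta}+\frac1{\sin^2(k+1)\eta}\right],\tag{7}$$

where the $\xi_k$ are independent standard normal variables.

**Result 3.** *There is an absolute constant $C$ with the following property. For every $N\ge5$ and every schedule with $0<s\le1$, the distribution functions of*

$$\frac{\sqrt{\Delta_2}}{2s}\qquad\text{and}\qquad\frac{N\Delta_3^2}{sR^2}$$

*differ everywhere from that of $Q_N$ by at most*

$$C\left[s^{1/3}+(\theta^2/s)^{1/5}\right].\tag{8}$$

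*Post-selection adds at most $CNe^{-1/(Cs)}$ to this error.*

For a constant angle, $\theta^2/s=3/n$. After many weak folds, the GDPs are therefore distributed as

$$\ln\Delta_2\simeq2\ln(2s)+2\ln Q_N,\qquad \ln\Delta_3\simeq\tfrac12\ln\frac{sR^2}{N}+\tfrac12\ln Q_N.\tag{9}$$

We derive the weights here and prove the error bound in the Appendix.

To first order, a fold of the ideal ring lifts each rotated atom by $\varphi$ times its distance from the chord. Suppose the rotated arc has $r$ bonds, half-angle $\beta=r\eta$, and midpoint at polar angle $\gamma$. The height profile is then

$$g_c(j)=R[\cos(2\eta j-\gamma)-\cos\beta]$$

on the arc, and zero elsewhere. The accumulated height is $h=\sum_l\varphi_lg_{c_l}$.

The Fourier modes $0,\pm1$ of $h$ are rigid motions. The remaining part $h_\perp$ is described by the Cremer–Pople puckering coordinates [14]. The profiles of complementary arcs differ only by rigid modes. We may therefore take the first atom of the arc to be uniform, and $r$ to be uniform on $\{0,\dots,N-1\}$.

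The Fourier coefficient $N^{-1}\sum_jg_c(j)e^{-2\mathrm i\eta jk}$ equals $(R/N)e^{-\mathrm ik\gamma}f_k$, where

$$f_k=\sum_{t=-\beta,\,-\beta+2\eta,\,\dots,\,\beta}(\cos t-\cos\beta)\cos kt.$$

The endpoint terms vanish, so we may give them half weight. With this weighting, $\sum_t\cos qt=\sin q\beta\,\cot q\eta$ for $1\le q\le N-1$. It follows that

$$f_k=\frac{\sin\eta}{2\sin k\eta}\left[\frac{\sin(k-1)\beta}{\sin(k-1)\eta}-\frac{\sin(k+1)\beta}{\sin(k+1)\eta}\right],\qquad 2\le k\le N-2.\tag{10}$$

Averaging over the first atom makes distinct modes uncorrelated. In the average over $r$, the two sines of $\beta$ are orthogonal and each has mean square $1/2$. Mode $k$ of $h$ thus has variance exactly $sR^2w_k$. In the Gaussian limit, the mean square of $h_\perp$ is $sR^2Q_N$. Since $\lambda_1$ approaches this mean square and $\lambda_2,\lambda_3\to R^2/2$, we obtain Eq. (9).

The variable $Q_N$ is the product of a chi-square variable with $N-3$ degrees of freedom and an independent angular factor between $\min w_k$ and $\max w_k$. Thus $\ln Q_N$ is a log-gamma variable plus an independent bounded one. Its left tail is exponential, with rate $(N-3)/2$.

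For roughness this reproduces the rate in Result 2. For deformation distance it gives $N-3$ instead of $2N-6$. The missing directions are the in-plane ones, whose amplitudes are of order $s$ and vanish on the scale $\sqrt s$.

For large rings the law has a closed form. We have $w_k=w_{N-k}$, and $w_k\le Ck^{-4}$ for $k\le N/2$, with

$$w_k\to\frac{k^2+1}{4\pi^2k^2(k^2-1)^2}.$$

Hence $Q_N$ converges in law to a limit $Q_\infty$. Let $y_1,y_2,y_3$ be the roots of $y(y-1)^2+v(y+1)$, where $v>0$. Euler's sine product and $\prod_i(1-y_i)=2v$ give

$$\mathbb E\,e^{-2\pi^2vQ_\infty}=\prod_{k\ge2}\left[1+\frac{v(k^2+1)}{k^2(k^2-1)^2}\right]^{-1}=\frac v2\prod_{i=1}^3\frac{\pi\sqrt{y_i}}{\sin\pi\sqrt{y_i}}.\tag{11}$$

## VI. Limit law of a general anisotropy measure

By Eq. (4), no pair distance changes at first order in the folds of a planar ring. Roundness and the pair distances are therefore second-order effects, and they depend on the order in which the folds occur.

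Let $W_c$ be independent Brownian motions with variance $2/N^2$ per unit time. Define the random matrix

$$\mathcal D_{ab}=\sum_{c,c'}(V_{c'}V_cD_{ab})(X^0)\int_0^1W_{c'}\circ dW_c,\tag{12}$$

where the integrals are of Stratonovich type. This is the second-order term of a stochastic Taylor expansion [15]. Its coefficients follow by differentiating Eq. (4) along the vertical profile $g_{c'}$.

**Result 4.** *Fix $N$, and let $s\to0$ and $\theta^2/s\to0$. With or without post-selection, $(D-D^0)/s$ converges in law to $\mathcal D$. Suppose that an anisotropy measure satisfies*

$$\Delta=G(D-D^0)+o(|D-D^0|^\nu),$$

*where $G$ is continuous and positively homogeneous of degree $\nu>0$, and $G(\mathcal D)>0$ almost surely. Then*

$$\ln\Delta-\nu\ln s\ \longrightarrow\ \ln G(\mathcal D)\tag{13}$$

*in law. This limit is neither skew-normal nor a weak limit of skew-normal laws.*

The convergence of $D$ is proved in the Appendix, and Eq. (13) follows by continuity. For the last assertion, introduce the Lévy areas $A_{c'c}=\frac12\int_0^1(W_{c'}dW_c-W_cdW_{c'})$. Then

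$$\mathcal D=\tfrac12\sum_{c,c'}(V_{c'}V_cD)(X^0)\,W_c(1)W_{c'}(1)+\sum_{c'<c}([V_{c'},V_c]D)(X^0)\,A_{c'c}.\tag{14}$$

The joint density of the endpoints and areas is the heat kernel of a free step-two nilpotent group. It is smooth, strictly positive and rapidly decreasing [16,17]. As $\mathcal D$ vanishes at the origin, $\Pr(|\mathcal D|<\varepsilon)$ is bounded below by a power of $\varepsilon$. Since $G(\mathcal D)\le C|\mathcal D|^\nu$, the left tail of $\ln G(\mathcal D)$ decays no faster than exponentially. This proves the assertion.

We give three applications.

*Roundness.* The nonzero eigenvalues of $S$ are those of $-JDJ/(2N)$, where $J$ is the centering matrix. At $X^0$, the double eigenvalue $R^2/2$ has eigenvectors $e^{\pm2\mathrm i\eta j}$. Degenerate perturbation theory gives

$$\frac{\Delta_1}{s^2}\longrightarrow\frac{4|Z|^2}{R^4},\qquad Z=\frac1{N^2}\sum_{a,b}\mathcal D_{ab}\,e^{2\mathrm i\eta(a+b)}.\tag{15}$$

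At $X^0$ we have $V_cD=0$. By Section III, the vectors $[V_{c'},V_c]D$ therefore span the range of the differential of $D$. Because $d\Phi$ is onto, the part of $Z$ that is linear in the areas maps onto $\mathbb C$. Integrating out the other variables shows that $Z$ has a continuous positive density. The limiting roundness GDP thus has an exponential left tail of rate exactly 1.

*Pair distances.* For a non-bonded pair, $s^{-1}\ln(d_{ab}/d_{ab}^0)$ converges to $\mathcal D_{ab}/(2D^0_{ab})$. The area part of $\mathcal D_{ab}$ is nonzero by the same spanning property. The limit is therefore a non-constant quadratic Gaussian functional. Its moment generating function diverges at a finite argument, so it is not skew-normal either.

*Tetrahedral volume.* The failure is not confined to the tails. Let $\Delta$ be the volume spanned by four given atoms. To leading order it is the absolute value of a nonzero linear function of $h_\perp$. Since all $w_k$ are positive, the shifted GDP converges to $\ln|\xi|$ with $\xi$ standard normal. This variable has skewness

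$$-\frac{28\sqrt2\,\zeta(3)}{\pi^3}\approx-1.535,$$

which no skew-normal distribution attains.

## VII. Asymptotic scaling and quenching

Reference [2] reports logarithmic growth of the GDP at early steps, with an undetermined constant. Equations (9) and (15) determine both the slope and the constant. Every quantile of the GDP equals $\nu\ln s$ plus the corresponding quantile of the limit law, up to a vanishing error. Here $\nu=2$ for roundness and roughness, and $\nu=1/2$ for deformation distance. We use quantiles because a finite chain leaves the ring ideal with positive probability.

Result 1 shows that, for small angles, the step number and the angle are not independent parameters. The data of Ref. [2] are consistent with this. Ten-member rings are matched to molecular dynamics there with $(n,\theta)=(3\times10^4,\,0.005\pi)$. Reading the step list in their Fig. 11 in order of ring size gives a second calibration, $(75,\,0.1\pi)$. Both have exactly $s=\pi^2/4$.

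The same clock accounts for the plateau seen after a rapid quench. Take $n_1$ steps at angle $\theta_1$, followed by steps at angle $\theta_2\ll\theta_1$. Doubling $s$ then requires $n_1(\theta_1/\theta_2)^2$ further steps. For the sequence $0.2\pi\to0.01\pi$ with $n_1=20$ studied in Ref. [2], this is 8000 steps. In the small-angle limit, rapid and adiabatic quenches with equal $s$ produce identical statistics. The plateau reflects a slowed clock and requires no trapping.

## VIII. Discussion and Conclusion

We have replaced the skew-normal ansatz for ISF by laws derived from the folding rule. For small angles, the tail exponents of every anisotropy measure are geometric and independent of the quench. For weak total deformation, Eqs. (7) and (12) give the full statistics with no fitted parameters.

A skew-normal curve may still fit the center of a finite sample. It will underestimate the rarest, most nearly ideal rings, whose abundance falls only as a power of the tolerance. This matters when such rings are sought as uniform hosts for dopants.

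The results have definite limits. Equation (6) takes the small-angle limit before the tail limit. The explicit distributions are controlled only for small $s$, so the calibration $s\approx2.5$ is covered by Results 1 and 2 but not by Results 3 and 4. At finite $s$ we have only the bound $\kappa\le1$ for roundness. A handed variant, in which the choice of arc is tied to the orientation of the axis, would add a drift and is not treated. All statements concern the ISF model, and we have performed no simulations.

## Appendix

**The diffusion does not leave $U$.** Let a chord split the ring into $k$ and $N-k$ bonds. Under $\mu$, its length $d$ has density proportional to $d^2F_k(d)F_{N-k}(d)$, where $F_k$ is the end-to-end vector density of a free $k$-bond chain. We have $F_2(d)\le1/(8\pi d)$, and $F_k$ is bounded for $k\ge3$ [5]. Since $N\ge5$, the chord density is at most $Cd$, with $C$ depending on $N$.

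We now use a standard logarithmic cutoff. Let $\psi(d)$ equal $0$ for $d\le\epsilon^2$, equal $1$ for $d\ge\epsilon$, and be linear in $\ln d$ between. The function $\chi=\prod_c\psi(d_c)$ has compact support in $U$. All $V_cd_{c'}$ are bounded, so

$$\sum_c\int(V_c\chi)^2d\mu\le\frac{C}{\ln^2\epsilon}\int_{\epsilon^2}^{\epsilon}\frac{dx}{x}\longrightarrow0.$$

Let $\tau$ be the lifetime of the diffusion, and put $u(X)=\mathbb E_Xe^{-\tau}\in[0,1]$. This function solves $\mathcal Lu=u$, and it is smooth by hypoellipticity. Each $V_c$ preserves $\mu$, so integration by parts gives

$$\int\chi^2u^2\,d\mu=-\frac1{N^2}\sum_c\int\left[\chi^2(V_cu)^2+2\chi u\,V_c\chi\,V_cu\right]d\mu\le\frac1{N^2}\sum_c\int(V_c\chi)^2d\mu.$$

Letting $\epsilon\to0$ gives $u\equiv0$. Thus $\tau=\infty$ almost surely from every starting point.

**Linearization of the chain.** In this and the next three paragraphs, all constants are absolute and $s\le1$. At step $l$, a rotated bond changes by

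$$\sin\varphi_l\;\mathbf u_l\times\mathbf e_j+(1-\cos\varphi_l)\,\mathbf u_l\times(\mathbf u_l\times\mathbf e_j),\tag{A1}$$

where $\mathbf u_l$ is the unit axis. The first terms form a martingale with increments at most $\theta_l$. The second terms have total length at most $3s/2$. For $\boldsymbol\delta_j=\mathbf e_j-\mathbf e_j^0$, Azuma's inequality therefore gives, at every step,

$$\Pr\left(|\boldsymbol\delta_j|>\tfrac32s+t\right)\le6e^{-t^2/(Cs)},\qquad\mathbb E|\boldsymbol\delta_j|^4\le Cs^2.\tag{A2}$$

An ideal chord spanning $r\le N/2$ bonds has length at least $2r/\pi$. Let $\mathbf u_l^0$ be the ideal direction of the chosen chord. Then $|\mathbf u_l-\mathbf u_l^0|$ is at most $\pi$ times the average of $|\boldsymbol\delta_j|$ over the shorter arc. The chord is independent of the past, so $\mathbb E|\mathbf u_l-\mathbf u_l^0|^2\le Cs$.

Now replace Eq. (A1) by $\varphi_l\,\mathbf u_l^0\times\mathbf e_j^0$. The accumulated error has three parts:

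- a martingale from the change of axis and bond, with mean square at most $\sum_l\theta_l^2\cdot Cs\le Cs^2$;
- a martingale from $\sin\varphi_l-\varphi_l$, with mean square at most $\sum_l\theta_l^6\le Cs^3$;
- the second terms of Eq. (A1), of total length at most $3s/2$.

Each centered position is a combination of bonds with total absolute weight at most $N\le2\pi R$. With the norm $\|Y\|^2=N^{-1}\sum_j|Y_j|^2$ and with $h$ centered, we conclude that

$$X=X^0+h\hat{\mathbf z}+\rho,\qquad\mathbb E\|\rho\|^2\le CR^2s^2,\qquad\mathbb E\|h\|^4\le CR^4s^2.\tag{A3}$$

The last bound holds because $h$ is a sum of independent symmetric vectors of norm at most $2R\theta_l$.

**Post-selection.** If all $|\boldsymbol\delta_j|\le1/8$, every chord spanning $2\le r\le N/2$ bonds has length at least $r(2/\pi-1/8)>1$. By Eq. (A2), rejection has probability at most $CNe^{-1/(Cs)}$. Conditioning on acceptance changes any probability by at most this amount.

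**From heights to anisotropy measures.** Write $h_j=h_{\perp j}+\boldsymbol\alpha\cdot\mathbf x_j^0$, with $\boldsymbol\alpha$ horizontal and $|\boldsymbol\alpha|\le\sqrt2\|h\|/R$. Let $\Omega\mathbf v=(\hat{\mathbf z}\cdot\mathbf v)\boldsymbol\alpha-(\boldsymbol\alpha\cdot\mathbf v)\hat{\mathbf z}$. The rotation $e^\Omega$ removes the tilt:

$$e^\Omega X=X^0+h_\perp\hat{\mathbf z}+\rho',\qquad\|\rho'\|\le\|\rho\|+3\|h\|^2/R.$$

Hence $\mathbb E\|\rho'\|^2\le CR^2s^2$.

The three coordinates of $X^0+h_\perp\hat{\mathbf z}$ are orthogonal. Its gyration eigenvalues are $R^2/2$, $R^2/2$ and $\|h_\perp\|^2$, and its optimally aligned distance from $X^0$ is $\|h_\perp\|$. Both the singular values $\sqrt{\lambda_i}$ and the aligned distance are 1-Lipschitz in $\|\cdot\|$.

Outside an event of probability $O(s)$, we have $\|h_\perp\|,\|\rho'\|\le R/4$, and then

$$\Delta_2^{1/4}=\frac{\sqrt2\,\|h_\perp\|}{R}+O\Big(\frac{\|\rho'\|}{R}\Big),\qquad\sqrt N\,\Delta_3=\|h_\perp\|+O(\|\rho'\|).$$

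Put $Y=\|h_\perp\|/(R\sqrt s)$. For $\epsilon\le1$, each of $\Delta_2^{1/4}/\sqrt{2s}$ and $\sqrt N\Delta_3/(R\sqrt s)$ lies within $\epsilon$ of $Y$, except with probability $Cs/\epsilon^2$.

**Gaussian approximation and the bound (8).** The two modes of weight $w_2$ give $Q_N=2w_2E+Q'$, where $E$ is a standard exponential variable independent of $Q'\ge0$. Splitting according to whether $Q'\le y^2/2$ shows that the density of $\sqrt{Q_N}$ at $y$ is at most

$$\frac y{w_2}\left[e^{-y^2/(4w_2)}+\Pr(Q'>y^2/2)\right].$$

Since $w_2\ge1/(32\pi^2)$ and $\mathbb EQ_N\le4$, Markov's inequality bounds this by an absolute constant.

The variable $Y$ is the norm of a sum of independent symmetric vectors of norm at most $2\theta_l/\sqrt s$. Following Lindeberg, replace them one at a time by Gaussian vectors with the same covariance. The first three moments match, and the fourth moments of the norms sum to at most $C\theta^2/s$.

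As a test function, use a smooth radial step that falls from 1 to 0 between radii $y\ge\epsilon$ and $y+\epsilon$. Its fourth derivative has operator norm at most $C\epsilon^{-4}$ in any dimension. Radii below $\epsilon$ are handled by monotonicity. Together with the density bound, this gives

$$\sup_y\left|\Pr(Y\le y)-\Pr(\sqrt{Q_N}\le y)\right|\le C\left(\epsilon+\epsilon^{-4}\theta^2/s\right).$$

Choose $\epsilon=(\theta^2/s)^{1/5}$ here and $\epsilon=s^{1/3}$ in the preceding paragraph. Using the density bound once more gives Eq. (8) and proves Result 3.

**Convergence of the distance matrix.** Constants may now depend on $N$. Summing Eq. (3) gives

$$D(X_n)-D^0=\sum_l\sin\varphi_l\,(V_{c_l}D)(X_{l-1})+\sum_l(1-\cos\varphi_l)\,(V_{c_l}^2D)(X_{l-1}).$$

The functions in Eq. (4) are bounded, and they are smooth near $X^0$. Let $B_c(l)$ be the sum of the angles applied to chord $c$ up to step $l$. Since $V_cD(X^0)=0$, Eqs. (A2) and (A3) give

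$$(V_cD)(X_l)=\sum_{c'}B_{c'}(l)\,(V_{c'}V_cD)(X^0)+O(s)$$

in the $L^2$ sense. Inserting this expansion in the first sum, and replacing $\sin\varphi_l$ by $\varphi_l$, leaves a martingale error of $L^2$ norm $O(s^{3/2})$.

Rescale the clock (2) to $[0,1]$. The martingales $B_c/\sqrt s$ have jumps at most $\theta/\sqrt s\to0$, and they converge jointly to the $W_c$. Their discrete stochastic integrals converge to the corresponding Itô integrals [18]. The first sum, divided by $s$, thus converges to the Itô version of Eq. (12).

In the second sum we may replace $X_{l-1}$ by $X^0$, at an expected cost $O(s^{3/2})$. After division by $s$, its mean tends to $N^{-2}\sum_cV_c^2D(X^0)$ and its variance is $O(\theta^2/s)$. This limit is exactly the Itô–Stratonovich correction in Eq. (12). The rejection probability tends to zero, which completes the proof of Result 4.

## References

[1] M. Shiga, A. Hirata, Y. Onodera, and H. Masai, Commun. Mater. **4**, 91 (2023).

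[2] Z. Wang and D. Bouwmeester, "Non-Equilibrium Origin of Native Ring Anisotropy in Amorphous Systems," arXiv:2506.08491 (2025).

[3] S. Alvarado, J. A. Calvo, and K. C. Millett, J. Stat. Phys. **143**, 102 (2011).

[4] M. Kapovich and J. J. Millson, J. Differential Geom. **44**, 479 (1996).

[5] J. Cantarella and C. Shonkwiler, Ann. Appl. Probab. **26**, 549 (2016).

[6] S. Panyukov and Y. Rabin, Phys. Rev. E **64**, 011909 (2001).

[7] K. Alim and E. Frey, Phys. Rev. Lett. **99**, 198102 (2007).

[8] M. Fixman, J. Chem. Phys. **36**, 306 (1962).

[9] A. Azzalini and A. Capitanio, *The Skew-Normal and Related Families* (Cambridge University Press, 2014).

[10] L. Hörmander, Acta Math. **119**, 147 (1967).

[11] J.-M. Bony, Ann. Inst. Fourier **19**, 277 (1969).

[12] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

[13] G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).

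[14] D. Cremer and J. A. Pople, J. Am. Chem. Soc. **97**, 1354 (1975).

[15] G. Ben Arous, Probab. Theory Relat. Fields **81**, 29 (1989).

[16] B. Gaveau, Acta Math. **139**, 95 (1977).

[17] N. Th. Varopoulos, L. Saloff-Coste, and T. Coulhon, *Analysis and Geometry on Groups* (Cambridge University Press, 1992).

[18] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).
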